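\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}

\newcommand{\HH}{\mathbb H}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathbb M}
\newcommand{\LL}{\mathcal L}
\newcommand{\EE}{\mathcal E}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\TGr}{TGr}

\title{AdS 3-manifolds and complex line bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper we give a short construction of the closed AdS $3$-manifold attached to a strictly dominating pair of representations. The manifold is defined as the unit circle bundle of a line bundle of complex linear maps, so its Euler class is immediate and its developing map needs no computation. The geodesic fibers, the properness of the action and the volume follow from the same description.

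We also shorten the proof of the theorem of Alessandrini and Li on equivariant minimal immersions in the Klein quadric.
\end{abstract}

\maketitle

\section{Introduction}

The theory of closed Anti-de Sitter (AdS) $3$-manifolds rests on a theorem of Salein \cite{Salein}. If a Fuchsian representation $\rho_1$ of a surface group strictly dominates a representation $\rho_2$, then $\rho_1\otimes\rho_2$ is the holonomy of an AdS structure on a circle bundle, whose Euler class is the difference of the two Euler numbers. This is the central theorem of the paper of Alessandrini and Li \cite[Theorem 5.1]{AL}. They prove it with Higgs bundles, over a special Riemann surface provided by the work of Tholozan \cite{ThDom} and Deroin--Tholozan \cite{DT}.

The simplest earlier argument that we know is due to Gu\'eritaud and Kassel \cite[Theorem 1.8 and Section 7]{GK}. Given an equivariant contraction $f$ of the hyperbolic plane, they send an isometry $A$ to the fixed point of $A^{-1}\circ f$. They estimate how this point moves with $A$, and deduce that the quotient is a circle bundle. Its Euler class has to be determined separately.

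We use the same circles, but we build the bundle first. A point of the hyperbolic plane is a complex structure on $\R^2$, and the isometries sending $x$ to $f(x)$ are the unit vectors of a complex line. Local triviality and the Euler class are then evident. As in \cite{AL}, the developing map is tautological. It is injective because an isometry cannot agree with a contraction at two points, and invariance of domain ends the proof, see section \ref{sec:construction}. We do not have to find a fixed point, to estimate its variation or to differentiate anything, and $\rho_2$ need not be reductive. The geometry remains that of \cite{GK}, which was also used in \cite{DGK} to write developing maps and in \cite{Sagman,DMS} to construct incomplete and singular structures. What we gain is a shorter way to the full statement.

The fixed point of Gu\'eritaud and Kassel enters only afterwards, to show that the developing map is onto. In section \ref{sec:volume} we choose $f$ smooth and compute one Jacobian. This gives a smooth fibration, with no appeal to invariance of domain, and it gives the volume formula of Tholozan \cite{ThVol}.

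Alessandrini and Li also characterize the representations admitting an equivariant minimal immersion in the Klein quadric \cite[Theorem 6.3]{AL}. We prove this second theorem in sections \ref{sec:harmonic} and \ref{sec:minimal}, which are not needed for the first. Here we keep the functional of \cite{ThDom} and the maximum principle of \cite{DT}, but we quote no result of these papers. Two elementary inequalities replace the differentiation of the energy on Teichm\"uller space and Tholozan's proof of uniqueness. Higgs bundles, the Hitchin--Wolf parametrization and the classification of closed AdS $3$-manifolds are not used.

\section{Anti-de Sitter space and line bundles}\label{sec:model}

We identify $\R^4$ with the space of real $2\times2$ matrices, with the quadratic form $\det$ of signature $(2,2)$. The \emph{Anti-de Sitter space} is
$$\M=\{A\mid \det A=1\}=SL(2,\R).$$
A subspace is \emph{time-like} if $\det$ is positive definite on it. A pair $(A_1,A_2)\in SL(2,\R)^2$ acts by $A\mapsto A_2AA_1^{-1}$. This is the tensor product action, since the $SL(2,\R)$-module $\R^2$ is self-dual.

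Let $\HH$ be the set of complex structures on $\R^2$ inducing the standard orientation. It is one sheet of the hyperboloid $\{x\in\mathfrak{sl}(2,\R)\mid\det x=1\}$. The tangent space $T_x\HH$ consists of the matrices anticommuting with $x$, and $-\det$ restricts to the hyperbolic metric $g_\HH$. We give $T_x\HH$ the complex structure $v\mapsto xv$, and write $\omega$ for the area form and $d$ for the distance. The group $SL(2,\R)$ acts by the isometries $A\cdot x=AxA^{-1}$.

Let $\LL\to\HH$ be the complex line bundle with fiber $\LL_x=(\R^2,x)$. For $x,y\in\HH$ put
$$F(x,y)=\Hom_{\mathbb C}(\LL_x,\LL_y)=\{A\mid Ax=yA\}.$$
A non-zero complex linear map preserves orientation, so $F(x,y)$ is a time-like plane. Its unit circle is
\begin{equation}\label{eq:circle}
F(x,y)\cap\M=\{A\in\M\mid A\cdot x=y\}.
\end{equation}
If $A$ is one of its points, this circle is $t\mapsto Ae^{tx}=A\cos t+Ax\sin t$. It is a time-like geodesic of length $2\pi$. It generates $\pi_1(\M)$, being a coset of a maximal compact subgroup.

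Let $S$ be a closed oriented surface and $\Gamma=\pi_1(S)$. The \emph{Euler number} of $\rho_i:\Gamma\to SL(2,\R)$ is $e_i=\frac1{2\pi}\int_S\psi^*\omega$, where $\psi:\widetilde S\to\HH$ is any smooth $\rho_i$-equivariant map. The elements of $T_x\HH$ are the anti-linear endomorphisms of $\LL_x$, hence $T\HH\cong\LL^2$ equivariantly. Since $\HH$ has curvature $-1$, the line bundle induced on $S$ by $\psi^*\LL$ has degree
\begin{equation}\label{eq:degree}
\deg\psi^*\LL=-e_i/2 .
\end{equation}
This also holds for continuous $\psi$, because any two equivariant maps are equivariantly homotopic.

We follow the normalization of \cite[Proposition 3.2]{AL}: the unit circle bundle $U$ of a line bundle of degree $n$ is said to have \emph{Euler class} $2|n|$. Up to sign, this is the usual Euler number of $U/\{\pm1\}$.

\section{Construction of the AdS structures}\label{sec:construction}

We say that $\rho_1$ \emph{strictly dominates} $\rho_2$ if $\rho_1$ is Fuchsian and there is a $(\rho_1,\rho_2)$-equivariant $\lambda$-Lipschitz map $f:\HH\to\HH$ with $\lambda<1$. The Fuchsian condition is implicit in \cite[Section 4]{AL}. Without it two trivial representations would qualify, and no closed AdS manifold has trivial holonomy. We identify $S$ with $\HH/\rho_1(\Gamma)$, oriented so that $e_1=-\chi(S)>0$.

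\begin{Theorem}\label{thm:main}
Suppose that $\rho_1$ strictly dominates $\rho_2$. There is a circle bundle $p:U\to S$ of Euler class $|e_1-e_2|$ carrying an AdS structure with holonomy $(\rho_1\otimes\rho_2)\circ p_*$.
\end{Theorem}

\begin{proof}
By \eqref{eq:circle}, the unit circle bundle of $\Hom(\LL,f^*\LL)\to\HH$ is
$$\widehat U=\{(x,A)\in\HH\times\M\mid A\cdot x=f(x)\}.$$
The group $\Gamma$ acts on it, by $\rho_1$ on $x$ and by $\rho_1\otimes\rho_2$ on $A$. By \eqref{eq:degree}, the quotient $U=\widehat U/\Gamma$ is the unit circle bundle of a line bundle over $S$ of degree $(e_1-e_2)/2$.

The map $D:\widehat U\to\M$, $D(x,A)=A$, is continuous and equivariant. It is injective: if $(x,A)$ and $(y,A)$ lie in $\widehat U$, then
$$d(x,y)=d(A\cdot x,A\cdot y)=d(f(x),f(y))\le\lambda\,d(x,y),$$
so $x=y$. Both spaces are $3$-manifolds, so by Brouwer's invariance of domain $D$ is a homeomorphism onto an open set. Its lift to the universal cover of $U$ is therefore a developing map with the required holonomy.
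\end{proof}

Next we recover \cite[Theorems 6.1 and 7.1]{AL}, which go back to \cite{Salein} and \cite{GK}. The fixed point argument is the one of \cite{GK}.

\begin{Theorem}\label{thm:proper}
The action of $\rho_1\otimes\rho_2$ on $\M$ is free and properly discontinuous, with quotient $U$. Every fiber of $U$ develops onto a closed time-like geodesic that generates $\pi_1(\M)$.
\end{Theorem}

\begin{proof}
For $A\in\M$, the contraction $x\mapsto A^{-1}\cdot f(x)$ has a fixed point $x$, and then $(x,A)\in\widehat U$. So $D$ is an equivariant homeomorphism onto $\M$. The action on $\widehat U$ is free and properly discontinuous, because the action on $\HH$ is. The fibers are sent to the circles \eqref{eq:circle}.
\end{proof}

\section{Smoothness and volume}\label{sec:volume}

In this section we show that the fibration can be taken smooth, and we compute the volume. The formula is due to Tholozan \cite{ThVol}, and other proofs are in \cite[Theorem 8.1]{AL} and \cite{LabVol}. Like \cite{ThVol} and \cite{AL}, we integrate along the fibers. We start with the usual smoothing by convolution.

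\begin{Lemma}\label{lem:smooth}
The equivariant contraction $f$ can be chosen smooth.
\end{Lemma}

\begin{proof}
Let $k(x,y)\ge0$ be a smooth kernel that depends only on $d(x,y)$, vanishes for $d(x,y)\ge\varepsilon$, and has integral $1$ in $y$. The matrix $m(x)=\int k(x,y)f(y)\,dy$ lies in the convex cone $\R_{>0}\HH$. Put $f_\varepsilon=N\circ m$, where $N(X)=X/\sqrt{\det X}$. This map is smooth and equivariant.

The construction commutes with isometries of the source and of the target. So it is enough to bound $df_\varepsilon$ at a base point $o$, assuming $f(o)=o$. Extend $g_\HH|_{T_o\HH}$ to a Euclidean product on $\mathfrak{sl}(2,\R)$ with unit normal $o$. Within distance $O(\varepsilon)$ of $o$, the Euclidean and hyperbolic norms on $T\HH$ agree up to a factor $1+O(\varepsilon)$. A unit speed translation $\tau_t$ along a geodesic through $o$ moves the points of the $\varepsilon$-ball about $o$ with speed at most $\cosh\varepsilon$. From $m(\tau_to)=\int k(o,y)f(\tau_ty)\,dy$ we get $\|d_om\|\le\lambda+O(\varepsilon)$. Moreover $m(o)=o+O(\varepsilon)$, and $d_oN$ is the orthogonal projection onto $T_o\HH$. Hence $\|d_of_\varepsilon\|\le\lambda+O(\varepsilon)$ with absolute constants, and this is less than $1$ for small $\varepsilon$.
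\end{proof}

From now on $f$ is smooth, so that $\widehat U$ and $U$ are smooth circle bundles.

\begin{Theorem}\label{thm:volume}
The map $D$ is a diffeomorphism, and $U$ has volume $\pi^2|e_1+e_2|$.
\end{Theorem}

\begin{proof}
At $(x,A)\in\widehat U$, let $B$ be the endomorphism $v\mapsto A^{-1}df(v)A$ of $T_x\HH$. Then $\|B\|<1$ and $(\det B)\,\omega=f^*\omega$. Write a tangent vector to $\widehat U$ as $(v,A(sx+\eta))$, with $s\in\R$ and $v,\eta\in T_x\HH$. Differentiating $AxA^{-1}=f(x)$ gives
$$2\eta x=Bv-v .$$
Now $\eta\mapsto\eta x$ is a rotation, and the unit vector along the fiber is $(0,Ax)$. So, if $t$ is arc length on the fibers, the volume form of $\M$ pulls back to
$$\tfrac14\det(I-B)\,\omega\wedge dt=\tfrac14(1-\tr B+\det B)\,\omega\wedge dt .$$
This form never vanishes, hence the bijection $D$ is a diffeomorphism. The quarter turn $A\mapsto Ax$ of a fiber changes $B$ into $-B$, so $\tr B$ has mean zero on every fiber. The volume is therefore $\frac{2\pi}{4}\int_S(\omega+f^*\omega)=\pi^2(e_1+e_2)$.
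\end{proof}

\section{Harmonic maps and domination}\label{sec:harmonic}

We now prepare the theorem on minimal immersions. For a conformal structure $c=[\mu]$ on $S$ and a symmetric $2$-tensor $h$, put
$$E_c(h)=\frac12\int_S\tr_\mu h\;dA_\mu .$$
The \emph{energy} of an equivariant map $\psi:\widetilde S\to\HH$ is $E_c(\psi^*g_\HH)$. Its infimum over $\rho_i$-equivariant maps defines a function $\EE_i$ on Teichm\"uller space. This function is continuous, because a $K$-quasiconformal change of $c$ changes energies by a factor at most $K$. We use three classical facts.

\begin{itemize}
\item[(a)] A representation of the fundamental group of a closed Riemannian surface in $\Isom(\HH)$ admits an equivariant harmonic map if and only if it is \emph{reductive}, that is, has reductive Zariski closure. Such maps minimize the energy \cite{Donaldson,Corlette,LabHarm}.
\item[(b)] If $\rho_1$ is Fuchsian, then $\EE_1$ is proper \cite[Proposition 4.13]{DW}.
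\item[(c)] If $\psi$ is harmonic, then $\partial\psi$ is a holomorphic section of $K_S\otimes\psi^*T\HH$. In a conformal coordinate $z$, the holomorphic and anti-holomorphic energy densities $H,L$ and the Hopf differential $q\,dz^2$ satisfy
$$\psi^*g_\HH=q\,dz^2+(H+L)|dz|^2+\bar q\,d\bar z^2,\qquad HL=|q|^2,$$
and $H-L$ is the Jacobian. Away from its zeros, each $W\in\{H,L\}$ solves $\Delta\log W=2(W-|q|^2/W)$, where $\Delta=4\partial_z\partial_{\bar z}$ \cite[Chapter 1]{SY}.
\end{itemize}

In this section $\rho_1$ strictly dominates $\rho_2$, and $\rho_2$ is reductive. Given $c$, we write $\psi_i$ for \emph{any} $\rho_i$-equivariant harmonic map, and $g_i=\psi_i^*g_\HH$, $q_i$, $H_i$, $L_i$ for its invariants. The equation $q_1=q_2$ is the vanishing of the Pfaffian in \cite{AL}. Comparing $\psi_2$ with $f\circ\psi_1$ gives
\begin{equation}\label{eq:energy}
\EE_1-\EE_2\ \ge\ (1-\lambda^2)\,\EE_1\ >\ 0 .
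\end{equation}

The next statement and the use of \eqref{eq:energy} come from \cite{ThDom}. Our proof does not need to know how harmonic maps vary with $c$.

\begin{Proposition}\label{prop:min}
The function $\EE_1-\EE_2$ attains its minimum, and $q_1=q_2$ at every minimum point.
\end{Proposition}

\begin{proof}
A minimum point $c=[\mu]$ exists by \eqref{eq:energy} and (b). Let $T$ be the trace-free part of $g_1-g_2$, seen as a $\mu$-symmetric endomorphism. We must show that $T=0$. Let $c_t$ be the class of the metric $\mu(e^{-tT}\cdot,\cdot)$, which has the same area form as $\mu$.

Fix $t$, and let $\varphi$ be a $\rho_2$-equivariant harmonic map for $c_t$. Choose a measurable $\mu$-orthonormal frame $u_1,u_2$ with $Tu_k=\theta_ku_k$, and put $a_k=|d\psi_2(u_k)|$ and $b_k=|d\varphi(u_k)|$. At time $s\in[0,1]$, the geodesic homotopy from $\psi_2$ to $\varphi$ stretches $u_k$ by at most $(1-s)a_k+sb_k$, by convexity of the distance in $\HH$. Since $\psi_2$ minimizes the energy,
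$$\int\sum a_k^2\le\int\sum\big((1-s)a_k+sb_k\big)^2 .$$
Differentiating at $s=0$, we obtain
$$\int\sum a_k^2\le\int\sum a_kb_k\le\frac12\int\sum\big(e^{-t\theta_k}a_k^2+e^{t\theta_k}b_k^2\big),$$
that is, $2E_c(g_2)\le E_{c_{-t}}(g_2)+\EE_2(c_t)$. Therefore
$$E_{c_t}(g_1)+E_{c_{-t}}(g_2)-2E_c(g_2)\ \ge\ \EE_1(c_t)-\EE_2(c_t)\ \ge\ \EE_1(c)-\EE_2(c),$$
with equality at $t=0$. The left side is smooth in $t$, so its derivative at $0$ vanishes. This derivative is $\frac12\int\tr T^2$.
\end{proof}

The following is the maximum principle of \cite{DT}. The degree argument that starts the proof is Hitchin's \cite{Hitchin}.

\begin{Proposition}\label{prop:max}
If $q_1=q_2$, then $g_1-g_2$ is a Riemannian metric in the class $c$.
\end{Proposition}

\begin{proof}
The section $\partial\psi_1$ is not identically zero, since $e_1>0$. Its line bundle has degree $-\chi(S)-e_1=0$, so $H_1>0$ everywhere. Let $r$ be either of the functions $H_2/H_1$ and $L_2/H_1$ on $S$. Where $r>0$, fact (c) gives
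$$\Delta\log r=2(r-1)(H_1+L_1/r).$$
Looking at a maximum point, we see that $r\le1$. By the strong maximum principle, either $r<1$ everywhere or $r\equiv1$. In the second case $H_1L_1=H_2L_2$ forces $g_1=g_2$, contradicting \eqref{eq:energy}. Thus $H_2<H_1$ and $L_2<H_1$, and
\[g_1-g_2=(H_1+L_1-H_2-L_2)|dz|^2=\frac{(H_1-H_2)(H_1-L_2)}{H_1}\,|dz|^2>0.\qedhere\]
\end{proof}

When $g_1>g_2$, the metric $g_1$ is Riemannian and complete on $\widetilde S$, so the local isometry $\psi_1$ is a diffeomorphism. If $q_1=q_2$, the map $\phi=\psi_2\circ\psi_1^{-1}$ is therefore a \emph{maximal graph}. By this we mean a $(\rho_1,\rho_2)$-equivariant map such that $h=g_\HH-\phi^*g_\HH$ is positive definite and $\phi$ is harmonic for $[h]$. The structures $c=\psi_1^*[h]$ and $[h]$ define the same point of Teichm\"uller space. Tholozan \cite{ThDom} proved by a comparison of energies that this point is unique. In terms of areas the comparison takes one line.

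\begin{Proposition}\label{prop:unique}
All maximal graphs induce the same conformal structure on $\HH/\rho_1(\Gamma)$. In particular, $q_1=q_2$ at exactly one point of Teichm\"uller space.
\end{Proposition}

\begin{proof}
Let $\phi,\phi'$ be maximal graphs, with metrics $h,h'$. Since $\phi$ minimizes the energy for $[h]$,
$$\Area(h)=E_{[h]}(h)\ \ge\ E_{[h]}(h')\ \ge\ \Area(h').$$
The last step is the inequality $\frac12\tr\ge\sqrt{\det}$, which is strict unless $h'$ is conformal to $h$. Exchanging $\phi$ and $\phi'$ shows that equality holds.
\end{proof}

\section{Minimal immersions in the Klein quadric}\label{sec:minimal}

Let $\TGr(2,4)$ be the open set of time-like planes in the Klein quadric. We represent such a plane by the bivector $\pm A\wedge A'$ of an orthonormal basis. The wedge product on $\Lambda^2\R^4$ then induces a metric of signature $(2,2)$ on $\TGr(2,4)$. We first recall its product form, which is the setting of \cite{DaiLi} and \cite{Sagman}.

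\begin{Lemma}\label{lem:product}
The map $F:\HH\times\HH\to\TGr(2,4)$ is an $SL(2,\R)^2$-equivariant diffeomorphism. It pulls the metric back to a non-zero multiple of $g_\HH\oplus(-g_\HH)$.
\end{Lemma}

\begin{proof}
Equivariance is clear. A time-like plane can be moved so that it contains the identity, and it is then $\mathrm{Span}(I,x)=F(x,x)$ for a unique $x\in\HH$. So $F$ is an equivariant bijection of homogeneous spaces.

The orthogonal of $F(x,y)$ consists of the anti-linear maps. Under $\Lambda^2\R^4\cong\mathfrak{so}(2,2)$, the bivector of $F(x,y)$ is thus $A\mapsto\pm\frac12(yA+Ax)$, the map that turns $F(x,y)$ by a right angle and kills its orthogonal. The wedge square is a multiple of the Pfaffian. For $X,Y\in\mathfrak{sl}(2,\R)$, the map $A\mapsto YA+AX$ has determinant $(\det X-\det Y)^2$, hence Pfaffian $\pm(\det X-\det Y)$.
\end{proof}

An element of $O(2,2)$ has the form $A\mapsto A_2AA_1^{-1}$ with $\det A_1=\det A_2=\pm1$, possibly composed with the adjugate. A map of the first kind acts on $\HH\times\HH$ by a pair of isometries, and the adjugate exchanges the factors.

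As in \cite{AL}, a \emph{minimal immersion} is a conformal harmonic map with definite induced metric. The Levi-Civita connection of $g_\HH\oplus(-g_\HH)$ is the product connection. Hence $(\psi_1,\psi_2)$ is a minimal immersion exactly when $g_1-g_2$ is definite and both $\psi_i$ are harmonic for its conformal class.

We can now prove \cite[Theorem 6.3]{AL}. For the necessity of domination, compare \cite[Section 2]{Sagman}.

\begin{Theorem}\label{thm:minimal}
Let $S$ be a closed surface, not necessarily orientable. For a representation $\rho:\pi_1(S)\to O(2,2)$, the following are equivalent.
\begin{enumerate}
\item There is a $\rho$-equivariant minimal immersion $\widetilde S\to\TGr(2,4)$.
\item On some finite oriented cover $S'$, and up to exchanging the factors, $\rho=\rho_1\otimes\rho_2$ for reductive representations such that $\rho_1$ strictly dominates $\rho_2$.
\end{enumerate}
The immersion induces on $S'$ the unique point of Teichm\"uller space where $q_1=q_2$.
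\end{Theorem}

\begin{proof}
Assume (1), and pass to a finite oriented cover $S'$ on which $\rho$ takes values in $SO_0(2,2)=SL(2,\R)^2/\{\pm1\}$. After exchanging the factors if necessary, $g_1>g_2$. As before, $\psi_1$ is a diffeomorphism. So the action on the first factor is Fuchsian, and it lifts to a representation $\rho_1$ in $SL(2,\R)$. This lift determines $\rho_2$ with $\rho=\rho_1\otimes\rho_2$. By compactness of $S'$, the map $\psi_2\circ\psi_1^{-1}$ has Lipschitz constant less than $1$. Both representations are reductive by (a). This proves (2). The last assertion follows from Proposition \ref{prop:unique}.

Assume (2). We may suppose that $\pi_1(S')$ is normal in $\pi_1(S)$. Propositions \ref{prop:min} and \ref{prop:max} give a $\pi_1(S')$-equivariant minimal immersion. We write it as $(\mathrm{id},\phi)$ for a maximal graph $\phi$, whose conformal structure $[h]$ minimizes $\EE_1-\EE_2$. It remains to descend to $S$.

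No element of $\pi_1(S)$ exchanges the factors. Otherwise $\rho_2$ would be Fuchsian, whereas $|e_2|\le\lambda^2e_1$ because $|f^*\omega|\le\lambda^2\omega$. So $\rho$ acts through two representations $\sigma_1,\sigma_2:\pi_1(S)\to\Isom(\HH)$. The action of $\sigma_1$ is proper and cocompact, and it is free because $\pi_1(S)$ has no torsion. We use it to identify $\widetilde S$ with $\HH$.

For $\gamma\in\pi_1(S)$, the map $\sigma_2(\gamma)^{-1}\circ\phi\circ\sigma_1(\gamma)$ is a maximal graph for $\pi_1(S')$, with metric $\sigma_1(\gamma)^*h$. By Proposition \ref{prop:unique}, $[h]$ descends to $S$. Reductivity does not change under finite index, so (a) gives a $\sigma_2$-equivariant map $\phi'$ that is harmonic for $[h]$. Propositions \ref{prop:min} and \ref{prop:max} hold for any choice of harmonic maps. Applied on $S'$, they show that the $\rho$-equivariant map $(\mathrm{id},\phi')$ is a minimal immersion.
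\end{proof}

Reductivity is a standing assumption in \cite[Section 2]{AL}, and it cannot be dropped from (2). Indeed, let $\rho_2$ be a non-trivial representation by horizontal translations of the upper half-plane, and let $u:\HH\to\R$ be smooth and $(\rho_1,\rho_2)$-equivariant. For large $R$ the map $u+iR$ is a contraction, but by (a) there is no $\rho_2$-equivariant harmonic map.

\end{document}
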